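\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Alexandrov's theorem under a lower Ricci bound]{Alexandrov's soap bubble theorem under a lower Ricci curvature bound}
\author{Claude}
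\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Alexandrov's soap bubble theorem is stable when the ambient manifold is controlled only by a lower Ricci bound and almost conical volume growth. Every closed hypersurface of almost constant mean curvature that bounds a domain in the almost conical region is close to a union of spheres of equal radius with disjoint interiors. The estimate is polynomial and holds in every dimension. It requires no stability, area bound, noncollapsing or sectional curvature bound. As a consequence, large constant mean curvature boundaries in a manifold with nonnegative Ricci curvature and Euclidean volume growth blow down to unions of spheres, provided they stay bounded at the scale of their curvature. The obstacle is Minkowski's formula: its error term lives on the hypersurface, while a Ricci bound controls that error only in the ambient $L^2$ norm. We move the error off the hypersurface by applying Bochner's formula to a single-layer potential.
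\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Alexandrov \cite{Alexandrov} proved that a closed connected embedded hypersurface of constant mean curvature in Euclidean space is a sphere. Reilly \cite{Reilly}, Ros \cite{Ros} and Montiel--Ros \cite{MontielRos} found integral proofs. These combine two facts about a domain $\Omega\subset\R^{n+1}$ whose boundary $\Sigma$ has mean curvature $n$. The Heintze--Karcher inequality \cite{HeintzeKarcher} gives
\begin{equation}\label{eq:intro-HK}
 (n+1)|\Omega|\le|\Sigma|,
\end{equation}
and Minkowski's formula, the first variation under dilations, shows that equality holds. The first fact needs only nonnegative Ricci curvature. The second needs a function whose Hessian is the metric, so its natural setting is a cone. Montiel \cite{Montiel} and Brendle \cite{Brendle2013} extended the method to smooth warped products.

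In Euclidean space the stability of Alexandrov's theorem is well understood. Ciraolo--Maggi \cite{CiraoloMaggi} showed that boundaries of almost constant mean curvature are close to arrays of equal spheres. Delgadino--Maggi--Mihaila--Neumayer \cite{DMMN} and Julin--Niinikoski \cite{JulinNiinikoski} treated integral deviations of the mean curvature, and Delgadino--Maggi \cite{DelgadinoMaggi} treated critical sets of finite perimeter.

We ask whether the theorem is also stable with respect to the ambient space, in the topology natural for Ricci curvature. By Cheeger--Colding \cite{CC1996}, almost conical volume growth under a lower Ricci bound forces Gromov--Hausdorff closeness to a metric cone. This describes every manifold with nonnegative Ricci curvature and Euclidean volume growth at large scales. It also describes every noncollapsed manifold with a lower Ricci bound at most small scales. The cone may be singular, and the closeness gives no pointwise control of the metric.

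The closest results concern minimizing or stable hypersurfaces. Morgan--Ritor\'e \cite{MorganRitore} characterized isoperimetric regions in cones with smooth cross-section. Chodosh--Eichmair--Volkmann \cite{CEV} studied large stable constant mean curvature hypersurfaces in manifolds that are smoothly asymptotic to such cones. Antonelli--Pasqualetto--Pozzetta--Semola \cite{APPS} characterized isoperimetric sets in nonsmooth cones with nonnegative Ricci curvature and studied the asymptotics of large isoperimetric sets. Minimality passes to Gromov--Hausdorff limits through comparison with competitors, but that argument says nothing about an unstable critical point. In a related direction, Deng \cite{Deng} recently proved an $L^2$ Michael--Simon inequality for closed hypersurfaces under nonnegative Ricci curvature and Euclidean volume growth.

This paper answers the question for arbitrary smooth boundaries of almost constant mean curvature.

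\subsection{Main result}

Throughout, $(M,g)$ is a complete connected Riemannian manifold without boundary, of dimension $N=n+1\ge2$. We write $|\cdot|$ for both volume and area. If $\Sigma=\partial\Omega$ has outward unit normal $\nu$, then $H=\dv_\Sigma\nu$. Thus the Euclidean unit sphere has $H=n$.

\begin{definition}[Almost conical scale]
Let $0<\delta<1$ and $L>0$. The pointed manifold $(M,o)$ is \emph{$\delta$-conical at scale $L$} if
\[
 \Ric\ge-\delta L^{-2}g
 \qquad\text{and}\qquad
 |B_{8L}(o)|\ge(1-\delta)2^N|B_{4L}(o)|.
\]
\end{definition}

\begin{theorem}[Alexandrov's theorem under a Ricci bound]\label{thm:main}
There is a constant $C=C(N)$ with the following property. Let $L\ge1$ and let $(M,o)$ be $\delta$-conical at scale $L$. Let $\Omega\Subset B_L(o)$ be a nonempty open set with smooth boundary $\Sigma$. Assume that
\[
 |H-n|\le\delta\quad\text{on }\Sigma,
 \qquad
 \varepsilon:=CL^2\delta^{\frac1{4N(2N+1)}}\le\frac12 .
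\]
Then there are a finite set $X=\{x_1,\dots,x_k\}$ and a radius $\varrho\in[1-\varepsilon,1]$ such that the balls $B_\varrho(x_i)$ are pairwise disjoint and contained in $\Omega$, and the following conclusions hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The Hausdorff distance between $\Sigma$ and $\bigcup_i\partial B_\varrho(x_i)$ is at most $\varepsilon$. Moreover,
\[
 \bigl|\dist(\cdot,M\setminus\Omega)-\bigl(1-\dist(\cdot,X)\bigr)_+\bigr|\le\varepsilon
 \qquad\text{on }M.
\]
\item The balls account for both the volume and the area:
\[
 \Bigl|\Omega\setminus\bigcup_iB_\varrho(x_i)\Bigr|\le\varepsilon|\Omega|,
 \qquad
 \Bigl||\Sigma|-N\sum_i|B_\varrho(x_i)|\Bigr|\le\varepsilon|\Sigma|.
\]
\item Each ball is almost a volume cone about its center:
\[
 \left|\frac{|B_t(x_i)|}{t^N|B_1(x_i)|}-1\right|\le\varepsilon
 \qquad\text{for }\varepsilon\le t\le1 .
\]
\end{enumerate}
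\end{theorem}

Nothing is assumed about the area, topology, index or second fundamental form of $\Sigma$, and $M$ may be collapsed. Several balls must be allowed, even for connected $\Sigma$ in Euclidean space \cite{CiraoloMaggi}. The conical hypothesis must also be imposed at a scale containing $\Omega$. Indeed, for $n\ge2$ the flat manifold $\R^n\times S^1$ with a long circle is Euclidean at all scales much smaller than the circle, yet it contains a closed round tube with $H=n$. We do not claim that the exponents in $\varepsilon$ are optimal.

Now suppose that $\Ric\ge0$ and that
\[
 \theta:=\lim_{r\to\infty}\frac{|B_r(o)|}{\omega_Nr^N}>0,
\]
where $\omega_N$ is the volume of the Euclidean unit ball. Every tangent cone at infinity is then a metric cone \cite{CC1996}.

\begin{corollary}[Large constant mean curvature boundaries]\label{cor:large}
Let $\Ric\ge0$ and $\theta>0$. Let $\Omega_j\Subset B_{LR_j}(o)$ be nonempty smooth open sets whose boundaries $\Sigma_j$ have constant mean curvature $n/R_j$, where $L$ is fixed and $R_j\to\infty$.
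\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item Along a subsequence, $(M,R_j^{-2}g,o)$ converges to a tangent cone at infinity, and $\Sigma_j$ converges in the Hausdorff sense to a finite union $\bigcup_i\partial B_1(y_i)$ in that cone. The balls $B_1(y_i)$ are disjoint, $\HH^N(B_t(y_i))=t^N\HH^N(B_1(y_i))$ for $0<t\le1$, and
\[
 \lim_j R_j^{-n}|\Sigma_j|=N\lim_jR_j^{-N}|\Omega_j|=N\sum_i\HH^N(B_1(y_i)).
\]
\item Suppose in addition that $N\ge3$ and that every tangent cone at infinity has a smooth cross-section with no open subset of constant curvature one. Then every such limit is the unit sphere about the vertex, and
\[
 |\Sigma_j|\,|\Omega_j|^{-n/N}\longrightarrow N(\theta\omega_N)^{1/N}.
\]
\end{enumerate}
\end{corollary}

The last limit is the sharp isoperimetric constant of $M$ \cite{Brendle2023}. In the situation of part~(ii), these critical points are therefore asymptotically minimizing. The convergence to the cone is only Gromov--Hausdorff, and the cone need not be unique.

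\subsection{New ingredients under a Ricci bound}

An almost conical scale carries a function $b$ with $\Delta b=N$ for which $h:=\nabla^2b-g$ is small in $L^2$. The first variation formula along $\nabla b$ reads
\begin{equation}\label{eq:intro-Mink}
 n|\Sigma|-\int_\Sigma H\ip{\nabla b}{\nu}=\int_\Sigma h(\nu,\nu).
\end{equation}
An ambient $L^2$ bound does not by itself control the right-hand side. The proof has three steps, and the first two address this point.

\smallskip
\noindent\emph{The potential of a thin layer.}
We spread the area measure of $\Sigma$ over a thin layer, with density $\sigma$, and solve $u-\Delta u=\sigma$. As the layer shrinks, $\nabla^2u$ acquires the singular part $-\sigma\,\nu\otimes\nu$. In Bochner's formula the square of this part cancels, and the cross term is a first variation of area. Hence the regular part of $\nabla^2u$ is bounded in $L^2$ in terms of the mean curvature and the area. This is a smoothed form of the cancellation that Choi--Wang \cite{ChoiWang} obtain from the opposite signs of the second fundamental form in Reilly's formula on the two sides of a hypersurface. We close the estimate by an integration by parts for $|\nabla u|^4/u^2$ of the kind used by Lions--Villani \cite{LionsVillani}.

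\smallskip
\noindent\emph{Minkowski's formula.}
The tensor $h$ satisfies $\dv h=\Ric(\nabla b,\cdot)$. Testing this equation with $\nabla u$ expresses the right-hand side of \eqref{eq:intro-Mink} through ambient integrals. The resulting bound is linear in $|\Sigma|$, so no a priori area bound is needed.

\smallskip
\noindent\emph{Counting the balls.}
Almost equality in \eqref{eq:intro-HK} makes most inner normal segments almost of unit length, as in \cite{MontielRos,DelgadinoMaggi,JulinNiinikoski}. We then separate the centers using Bishop--Gromov comparison. This avoids both a limit space and a noncollapsing assumption.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} records the comparison estimates and constructs $b$. Section~\ref{sec:layer} proves the estimate for the potential of a thin layer, and Section~\ref{sec:Minkowski} derives Minkowski's formula from it. Section~\ref{sec:bubbling} selects the balls and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:large}.

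\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive constants that depend only on $N$ and may change from line to line. Balls without an indicated center are centered at $o$. We write $d$ for the Riemannian distance and $d_x:=d(x,\cdot)$.

\subsection{Comparison and local analytic estimates}

Assume $\Ric\ge-\kappa g$ with $\kappa\ge0$. Laplacian comparison says that $\Delta(d_x^2/2)$ is a Radon measure with
\begin{equation}\label{eq:Laplace}
 \Delta(d_x^2/2)\le(N+\kappa d_x^2)\,\vol .
\end{equation}
For $0<r\le R$ with $\kappa R^2\le100$, the Bishop--Gromov inequality gives
\begin{equation}\label{eq:BG}
 R^{-N}|B_R(x)|\le(1+C\kappa R^2)\,r^{-N}|B_r(x)| .
\end{equation}
When $\kappa\le1$ we also use the following three results.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item (Buser \cite{Buser}.) For $r\le8$ and $\varphi\in W^{1,2}(B_r(x))$ with mean value $\bar\varphi$,
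\[
 \int_{B_r(x)}|\varphi-\bar\varphi|^2\le Cr^2\int_{B_r(x)}|\nabla\varphi|^2 .
\]
\item (Cheng--Yau \cite{ChengYau}.) A harmonic function $\varphi$ on $B_1(x)$ satisfies $|\nabla\varphi|(x)\le C\sup|\varphi|$.
\item (Cheeger--Colding \cite[Theorem~6.33]{CC1996}.) There is $\phi\in C_c^\infty(B_3)$ with $0\le\phi\le1$, $\phi=1$ on $B_2$, and $|\nabla\phi|+|\Delta\phi|\le C$.
\end{enumerate}
Fact~(a) has the following consequence. If $\varphi$ is Lipschitz and supported in $\overline B_2$, then for $0<t\le1$,
\begin{equation}\label{eq:Nash}
 \|\varphi\|_2^2\le Ct^2\|\nabla\varphi\|_2^2+\frac{C}{t^N|B_1|}\|\varphi\|_1^2 .
\end{equation}
To see this, cover $\overline B_2$ by balls of radius $t$ with bounded overlap. Each has volume at least $ct^N|B_1|$ by \eqref{eq:BG}. Apply (a) on each ball and sum.

\subsection{Normal Jacobians}

Let $\Omega$ be a bounded open set with nonempty smooth boundary $\Sigma$. For $x\in\Sigma$ put
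\[
 f:=\dist(\cdot,M\setminus\Omega),\qquad
 \gamma_x(t):=\exp_x(-t\nu),\qquad
 \tau(x):=\sup\{t\ge0:f(\gamma_x(t))=t\}.
\]
The segments $\gamma_x((0,\tau(x)])$ cover $\Omega$. If $J(x,t)$ is the Jacobian of $(x,t)\mapsto\gamma_x(t)$, then for Borel $\varphi\ge0$,
\begin{equation}\label{eq:polar}
 \int_\Omega\varphi=\int_\Sigma\int_0^{\tau(x)}\varphi(\gamma_x(t))J(x,t)\dd t\dd x .
\end{equation}
We use the comparison of Heintze--Karcher \cite{HeintzeKarcher} in the following form.

\begin{lemma}[Tube comparison]\label{lem:tube}
Let $\Ric\ge-\delta g$ and $|H-n|\le\delta$, where $0<\delta\le1/10$. Put $R:=1+6\delta$. Then
\begin{equation}\label{eq:Jacobian}
 \tau(x)\le R,\qquad J(x,t)\le(R-t)^n\quad\text{for }0\le t<\tau(x).
\end{equation}
Moreover, for $x\in\Sigma$ and $0<a\le1$,
\begin{equation}\label{eq:density}
 |B_a(x)|\le C|\Sigma\cap B_{2a}(x)| .
\end{equation}
\end{lemma}

\begin{proof}
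On $[0,\tau(x))$ the function $y=J^{1/n}$ is positive, and the traced Riccati equation gives $y''\le\delta y$. Also $y(0)=1$ and $y'(0)=-H/n\le-1+\delta$. For $t<\min\{\tau(x),2\}$, ODE comparison yields
\[
 y(t)\le\cosh(\sqrt\delta\,t)-(1-\delta)\frac{\sinh(\sqrt\delta\,t)}{\sqrt\delta}
 \le1+4\delta-(1-\delta)t\le R-t .
\]
Since $R<2$, this proves \eqref{eq:Jacobian}. The same comparison bounds the Jacobian by $C$ along minimizing outer normal segments of length at most one. Every point of $B_a(x)$ is reached by a minimizing normal segment of length less than $a$ starting in $\Sigma\cap B_{2a}(x)$. This proves \eqref{eq:density}.
\end{proof}

\subsection{The conical potential}

The next lemma is essentially due to Cheeger--Colding \cite[Section~4]{CC1996}. We include a proof because we need a power of $\delta$ and must retain the Ricci term. Write
\[
 \Ric_\delta:=\Ric+\delta g .
\]

\begin{lemma}[Conical potential]\label{lem:potential}
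There is $\delta_0(N)>0$ with the following property. If $(M,o)$ is $\delta$-conical at scale $1$ and $\delta\le\delta_0$, then there is $b\in C^\infty(B_4)$ such that $\Delta b=N$, $|\nabla b|\le C$ on $B_3$, and
\begin{equation}\label{eq:potential}
 \int_{B_2}\bigl(|\nabla^2b-g|^2+\Ric_\delta(\nabla b,\nabla b)\bigr)\le C\delta^{1/2}|B_1| .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=d_o^2/2$. By \eqref{eq:Laplace}, the measure $\lambda:=(N+64\delta)\vol-\Delta\rho$ is nonnegative on $B_8$. Test it with $\varphi=(\min\{4^{-N},d_o^{-N}\}-8^{-N})_+$. Since $\ip{\nabla\varphi}{\nabla\rho}=-Nd_o^{-N}$ almost everywhere on $B_8\setminus B_4$,
\[
 \int\varphi\dd\lambda
 =64\delta\int\varphi+N\bigl(4^{-N}|B_4|-8^{-N}|B_8|\bigr)\le C\delta|B_1| .
\]
Hence the total variation of $N\vol-\Delta\rho$ satisfies
\begin{equation}\label{eq:variation}
 |N\vol-\Delta\rho|(B_4)\le C\delta|B_1| .
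\end{equation}

For $\delta\le1/2$ we have $|B_8\setminus B_4|\ge|B_4|$. Buser's inequality on $B_8$ therefore gives $\|\varphi\|_2\le C\|\nabla\varphi\|_2$ for all $\varphi\in W_0^{1,2}(B_4)$. Thus there is a solution of
\[
 \Delta b=N\ \text{ in }B_4,\qquad e:=b-\rho\in W^{1,2}_0(B_4).
\]
The weak maximum principle gives $b\le8$. For a lower bound, note that \eqref{eq:BG} gives $|B_6|<|B_8|$ when $\delta$ is small. So there is a point $q$ with $d(o,q)=5$. On $B_4$ we have $1\le d_q\le9$, and \eqref{eq:Laplace} gives, in the weak sense,
\[
 \Delta d_q^{-N}\ge Nd_q^{-N-2}(2-81\delta)\ge c .
\]
Hence $b-Cd_q^{-N}$ is superharmonic for a suitable $C$, and $b\ge-C$. The function $b(x)-Nt^2/2$ is bounded and harmonic on $B_4\times(-1,1)\subset M\times\R$. The Cheng--Yau estimate now gives $|\nabla b|\le C$ on $B_3$.

Since $|e|\le C$, the bound \eqref{eq:variation} yields $\int|\nabla e|^2\le C\delta|B_1|$. The same bound follows for $\int e^2$. Consequently the function
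\[
 P:=\tfrac12|\nabla b|^2-b=\ip{\nabla\rho}{\nabla e}+\tfrac12|\nabla e|^2-e
\]
satisfies $\int_{B_4}|P|\le C\delta^{1/2}|B_1|$. Bochner's formula and $\Delta b=N$ give
\[
 \Delta P=|\nabla^2b-g|^2+\Ric(\nabla b,\nabla b).
\]
Multiplying by the cutoff in (c) and integrating by parts twice proves \eqref{eq:potential}.
\end{proof}

\section{The potential of a thin layer}\label{sec:layer}

This section estimates the regular part of the Hessian of a smoothed single-layer potential. The bounds are independent of the thickness of the layer, and no conical hypothesis is used.

\subsection{The layer and its potential}

Assume that $\Ric\ge-\delta g$ with $\delta\le1$. Let $\Omega\Subset B_1$ have smooth boundary $\Sigma$ with $|H|\le\Lambda$, where $\Lambda\ge1$. Let $r$ be the signed distance from $\Sigma$, positive outside $\Omega$. Near $\Sigma$, extend the normal by $\nu=\nabla r$.

Choose $\omega>0$ so small that, for $|t|\le\omega$, the level set $\Sigma_t=\{r=t\}$ is a smooth parallel hypersurface in $B_1$ with mean curvature $|H_t|\le2\Lambda$. Take a nonnegative $\chi\in C_c^\infty((-\omega,\omega))$ of integral one. Define
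\[
 \sigma:=\chi(r),\qquad \Pi:=\sigma\,\nu\otimes\nu,\qquad T:=\sigma g-\Pi,\qquad \mu:=\int\sigma .
\]
The function $\sigma$ and the tensors $\Pi$ and $T$ are smooth and compactly supported in $B_1$. For a smooth vector field $Y$, the coarea and first variation formulas give
\[
 \int\ip{T}{\nabla Y}=\int\chi(t)\int_{\Sigma_t}\dv_{\Sigma_t}Y\dd t
 =\int\chi(t)\int_{\Sigma_t}H_t\ip{Y}{\nu}\dd t .
\]
In particular,
\begin{equation}\label{eq:first-variation}
 \Bigl|\int\ip{T}{\nabla Y}\Bigr|\le2\Lambda\int\sigma|Y| .
\end{equation}

Let $U\subset M$ be a compact connected smooth domain whose interior contains $\overline B_2$. If $M$ is compact, take $U=M$. Let $u$ solve
\begin{equation}\label{eq:u}
 u-\Delta u=\sigma\quad\text{in }U,
\end{equation}
with zero Neumann data on $\partial U$. Then $u$ is smooth and positive, and
\begin{equation}\label{eq:E}
 \int_Uu=\mu,\qquad E:=\int\sigma u=\int_U\bigl(|\nabla u|^2+u^2\bigr).
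\end{equation}
The regular part of its Hessian is
\[
 W:=\nabla^2u+\Pi,\qquad\text{so that}\qquad \tr W=u .
\]

\begin{lemma}[Cancellation]\label{lem:cancellation}
The tensor $S:=\nabla^2u-(\Delta u)g$ satisfies $\dv S=\Ric(\nabla u,\cdot)$ and
\begin{equation}\label{eq:cancellation}
 S=W-ug+T,\qquad
 \ip{S}{\nabla^2u}=|W|^2-u^2+2\ip{T}{\nabla^2u}.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\dv S$ is the Ricci identity. The formula for $S$ follows from $\Delta u=u-\sigma$. Since $|\Pi|^2=\sigma^2$,
\[
 \ip{S}{\nabla^2u}=|W-\Pi|^2-(u-\sigma)^2=|W|^2-u^2+2\bigl(\sigma u-\ip{\Pi}{W}\bigr).
\]
The last bracket equals $\ip{T}{W}$. This is $\ip{T}{\nabla^2u}$, because $\ip{T}{\Pi}=0$.
\end{proof}

\subsection{The Hessian estimate}

Fix the cutoff $\zeta:=\min\{1,(2-d_o)_+\}$. It equals one on $B_1$, which contains the support of $\sigma$. It vanishes outside $B_2$ and satisfies $|\nabla\zeta|\le1$. Put
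\[
 Q:=\int\zeta^2\bigl(|W|^2+\Ric_\delta(\nabla u,\nabla u)\bigr).
\]
Both terms of the integrand are nonnegative.

\begin{proposition}[Regular part of the Hessian]\label{prop:layer}
With the preceding notation,
\begin{equation}\label{eq:layer}
 Q+E\le C\Lambda^{N+4}\frac{\mu^2}{|B_1|}.
\end{equation}
\end{proposition}

\begin{proof}
We use the auxiliary quantities
\[
 G:=\int\zeta^2\frac{|\nabla u|^4}{u^2},\qquad D:=\int\sigma\frac{|\nabla u|^2}{u}.
\]

\emph{Step 1: Bochner's formula.}
Test $\dv S=\Ric(\nabla u,\cdot)$ with $\zeta^2\nabla u$. By Lemma~\ref{lem:cancellation},
\[
 \int\zeta^2\bigl(|W|^2+\Ric(\nabla u,\nabla u)\bigr)
 =\int\zeta^2u^2-2\int\ip{T}{\nabla^2u}-2\int\zeta\,S(\nabla\zeta,\nabla u).
\]
Where $\nabla\zeta\ne0$ we have $T=0$, and hence $|S|\le|W|+\sqrt N\,u$. So the last term is at most $\frac12Q+CE$ in absolute value. By \eqref{eq:first-variation} and the Cauchy--Schwarz inequality,
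\begin{equation}\label{eq:step1}
 Q\le8\Lambda\int\sigma|\nabla u|+CE\le8\Lambda\sqrt{DE}+CE .
\end{equation}

\emph{Step 2: control of $G$ and $D$.}
The divergence of $\zeta^2u^{-1}|\nabla u|^2\nabla u$ has integral zero. Expanding it and using \eqref{eq:u} gives
\[
 G+D=2\int\zeta^2\frac{\nabla^2u(\nabla u,\nabla u)}{u}+\int\zeta^2|\nabla u|^2
 +2\int\zeta\frac{|\nabla u|^2}{u}\ip{\nabla u}{\nabla\zeta}.
\]
Since $\Pi\ge0$, we have $\nabla^2u(\nabla u,\nabla u)\le|W||\nabla u|^2$. Therefore
\[
 G+D\le2\sqrt{QG}+E+2\sqrt{EG},
\]
and so $G+D\le C(Q+E)$. Inserting this in \eqref{eq:step1} and applying Young's inequality, we obtain
\begin{equation}\label{eq:step2}
 Q+G\le C\Lambda^2E .
\end{equation}

\emph{Step 3: control of $E$.}
Test \eqref{eq:u} with $\zeta^2u$, and write $\zeta^2|\nabla u|^2=(\zeta u)(\zeta|\nabla u|^2/u)$. This gives
\begin{align*}
 E&=\int\zeta^2|\nabla u|^2+2\int\zeta u\ip{\nabla u}{\nabla\zeta}+\int\zeta^2u^2\\
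 &\le\|\zeta u\|_2\bigl(\sqrt G+3\sqrt E\bigr)\le C\Lambda\sqrt E\,\|\zeta u\|_2 .
\end{align*}
Hence
\[
 \|\nabla(\zeta u)\|_2^2\le2E\le C\Lambda^2\|\zeta u\|_2^2 .
\]
Apply \eqref{eq:Nash} to $\zeta u$ with $t=c/\Lambda$, where $c$ is small enough to absorb the gradient term. Since $\|\zeta u\|_1\le\mu$ by \eqref{eq:E}, we get $\|\zeta u\|_2^2\le C\Lambda^N\mu^2/|B_1|$. Thus $E\le C\Lambda^{N+2}\mu^2/|B_1|$, and \eqref{eq:step2} completes the proof.
\end{proof}

\section{Minkowski's formula at an almost conical scale}\label{sec:Minkowski}

We now pair the potential of the layer with the conical potential. The result applies to every boundary with bounded mean curvature.

\begin{theorem}[Approximate Minkowski formula]\label{thm:Minkowski}
Let $(M,o)$ be $\delta$-conical at scale $L$, with $\delta\le\delta_0$. There is $b\in C^\infty(B_{3L})$, with $\Delta b=N$ and $|\nabla b|\le CL$, that has the following property. If $\Omega\Subset B_L$ has smooth boundary $\Sigma$ with $|H|\le\Lambda/L$, where $\Lambda\ge1$, then
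\begin{equation}\label{eq:Minkowski}
 \Bigl|n|\Sigma|-\int_\Sigma H\ip{\nabla b}{\nu}\Bigr|
 \le C\delta^{1/4}\Lambda^{(N+4)/2}|\Sigma| .
\end{equation}
\end{theorem}

\begin{proof}
By scaling we may assume $L=1$. Let $b$ be given by Lemma~\ref{lem:potential} and put $h=\nabla^2b-g$. Since $\Delta b=N$, we have $\tr h=0$ and $\dv h=\Ric(\nabla b,\cdot)$.

Take $\sigma$, $u$ and $\zeta$ as in Section~\ref{sec:layer}. Test the equation for $h$ with $\zeta^2\nabla u$ and substitute $\nabla^2u=W-\Pi$. This gives the identity
\begin{equation}\label{eq:transfer}
 \int\sigma\,h(\nu,\nu)
 =\int\zeta^2\bigl(\ip{h}{W}+\Ric(\nabla b,\nabla u)\bigr)+2\int\zeta\,h(\nabla\zeta,\nabla u).
\end{equation}
Write $\Ric=\Ric_\delta-\delta g$ and apply the Cauchy--Schwarz inequality, using that the form $\Ric_\delta$ is nonnegative. By \eqref{eq:potential} and Proposition~\ref{prop:layer},
\begin{align*}
 \Bigl|\int\sigma\,h(\nu,\nu)\Bigr|
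 &\le C\delta^{1/4}|B_1|^{1/2}\bigl(\sqrt Q+\sqrt E\bigr)+C\delta|B_1|^{1/2}\sqrt E\\
 &\le C\delta^{1/4}\Lambda^{(N+4)/2}\mu .
\end{align*}
Now let the thickness $\omega$ tend to zero. Then $\mu\to|\Sigma|$. Since $h$ is smooth and independent of $\omega$, the integral on the left tends to $\int_\Sigma h(\nu,\nu)$. Finally, $\dv_\Sigma\nabla b=n-h(\nu,\nu)$. So the first variation formula gives \eqref{eq:intro-Mink}, and the theorem follows.
\end{proof}

\begin{corollary}[Almost equality in the Heintze--Karcher inequality]\label{cor:HK}
Let $L\ge1$ and let $(M,o)$ be $\delta$-conical at scale $L$, with $\delta\le\delta_0$. If $\Omega\Subset B_L$ has smooth boundary with $|H-n|\le\delta$, then
\begin{equation}\label{eq:almost-equality}
 \bigl||\Sigma|-N|\Omega|\bigr|\le\eta|\Sigma|,
 \qquad \eta:=C_1\delta^{1/4}L^{(N+4)/2},
\end{equation}
where $C_1=C_1(N)\ge1$.
\end{corollary}

\begin{proof}
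Apply Theorem~\ref{thm:Minkowski} with $\Lambda=NL$. The divergence theorem gives $\int_\Sigma\ip{\nabla b}{\nu}=N|\Omega|$. Replacing $H$ by $n$ in \eqref{eq:Minkowski} costs at most $C\delta L|\Sigma|$.
\end{proof}

\section{Selection of the balls and proof of the main theorem}\label{sec:bubbling}

We combine Corollary~\ref{cor:HK} with the tube comparison. Assume the hypotheses of Theorem~\ref{thm:main}, and put
\[
 s:=\eta^{1/(2N+1)},\qquad a:=C_2Ls^{1/N},
\]
where $C_2=C_2(N)\ge1$ will be chosen large. The constants $C$ and $c$ in the estimates below do not depend on $C_2$. Since $N+4\le2N(2N+1)$,
\begin{equation}\label{eq:a}
 a\le C_1C_2L^2\delta^{\frac1{4N(2N+1)}} .
\end{equation}
By enlarging the constant in Theorem~\ref{thm:main}, we may therefore assume that $a$ is smaller than any given dimensional constant. It then suffices to prove the conclusions with errors $Ca$. In particular, we may assume
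\[
 \delta\le\delta_0,\qquad \delta\le\eta\le s\le a\le\tfrac1{10},\qquad R=1+6\delta\le1+s^2 .
\]
Since $L\ge1$, we have $\Ric\ge-\delta g$, so Lemma~\ref{lem:tube} applies. By \eqref{eq:almost-equality}, $|\Sigma|$ and $|\Omega|$ are comparable. For $y\in B_{2L}$ we have $\Omega\subset B_{3L}(y)$, and so \eqref{eq:BG} gives
\begin{equation}\label{eq:ball-lower}
 |B_t(y)|\ge c\,(t/L)^N|\Omega|\quad(0<t\le1),
 \qquad\text{in particular}\qquad |B_a(y)|\ge c\,C_2^Ns|\Omega| .
\end{equation}

\subsection{Long normal segments}

Recall that $f=\dist(\cdot,M\setminus\Omega)$. Define
\[
 \Sigma_*:=\{x\in\Sigma:\tau(x)\ge1-s^2\},\qquad
 \Omega_*:=\{\gamma_x(t):x\in\Sigma_*,\ 0\le t\le\tau(x)\}.
\]
Note that $\Sigma_*\subset\Omega_*\subset\overline\Omega$.

\begin{lemma}[Most normal segments are long]\label{lem:long}
We have $|\Sigma\setminus\Sigma_*|+|\Omega\setminus\Omega_*|\le Cs|\Omega|$. Moreover,
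\begin{equation}\label{eq:parallel}
 |\{f>t\}|\le(1+Cs)(R-t)^N|\Omega|\qquad\text{for }0\le t\le R .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:polar} and \eqref{eq:Jacobian},
\[
 N|\Omega|\le\int_\Sigma\bigl(R^N-(R-\tau)^N\bigr).
\]
Together with \eqref{eq:almost-equality}, this gives $\int_\Sigma(R-\tau)^N\le C\eta|\Sigma|$. Outside $\Sigma_*$ we have $R-\tau>s^2$. Hence
\[
 |\Sigma\setminus\Sigma_*|\le C\eta s^{-2N}|\Sigma|=Cs|\Sigma| .
\]
The bound for $|\Omega\setminus\Omega_*|$ follows from \eqref{eq:polar} and \eqref{eq:Jacobian}. The same two formulas give $|\{f>t\}|\le(R-t)^N|\Sigma|/N$, which implies \eqref{eq:parallel}.
\end{proof}

In particular $\Sigma_*$ is nonempty, and so is the compact set $Z:=\{f\ge1-s^2\}$. Let $X=\{x_1,\dots,x_k\}$ be a maximal subset of $Z$ whose points are at mutual distance at least $2s$. Write $d_X=\dist(\cdot,X)$.

\begin{lemma}[Distance to the centers]\label{lem:centers}
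We have
\begin{equation}\label{eq:centers}
 f+d_X\ge1-s^2\quad\text{on }M,
 \qquad
 f+d_X<1+3s\quad\text{on }\Omega_* .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds because $f$ is $1$-Lipschitz and $X\subset Z$. For the second, let $y=\gamma_x(t)$ with $x\in\Sigma_*$ and $0\le t\le\tau(x)$. Then $f(y)=t\le1+s^2$. The point $\gamma_x(1-s^2)$ belongs to $Z$, so it lies within $2s$ of $X$. Therefore
\[
 d_X(y)\le|1-s^2-t|+2s\le1-t+3s^2+2s<1-t+3s. \qedhere
\]
\end{proof}

\subsection{Separation of the centers}

\begin{proposition}[Volume count]\label{prop:count}
If $C_2$ is large enough, then $d(x_i,x_j)>2-2a$ for $i\ne j$. Moreover,
\begin{equation}\label{eq:count}
 \sum_i|B_{1+3s}(x_i)|\ge(1-Cs)|\Omega|,
 \qquad
 s^{-N}|B_s(x_i)|\le(1+Ca)|B_1(x_i)|\quad\text{for each }i .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:centers}, the balls $B_{1+3s}(x_i)$ cover $\Omega_*$. The balls $B_s(x_i)$ are disjoint and lie in $\{f>1-s-s^2\}$. So \eqref{eq:parallel} gives
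\[
 \sum_i|B_s(x_i)|\le(1+Cs)(s+2s^2)^N|\Omega|\le(1+Cs)s^N|\Omega| .
\]
By \eqref{eq:BG}, there is $C_3=C_3(N)$ such that, for each $i$,
\begin{equation}\label{eq:termwise}
 |B_{1+3s}(x_i)|\le(1+C_3s)s^{-N}|B_s(x_i)| .
\end{equation}
Combining these facts with Lemma~\ref{lem:long}, we obtain
\begin{equation}\label{eq:chain}
\begin{split}
 (1-Cs)|\Omega|&\le\Bigl|\bigcup_iB_{1+3s}(x_i)\Bigr|\le\sum_i|B_{1+3s}(x_i)|\\
 &\le(1+C_3s)\sum_is^{-N}|B_s(x_i)|\le(1+Cs)|\Omega| .
\end{split}
\end{equation}
This proves the first inequality in \eqref{eq:count}. It also shows that each inequality in the chain loses at most $Cs|\Omega|$.

The loss in the second inequality bounds the volume of the intersection of any two of the balls $B_{1+3s}(x_i)$. Suppose that $d(x_i,x_j)\le2-2a$ for some $i\ne j$. Then that intersection contains the ball of radius $a$ about a midpoint of $x_i$ and $x_j$. For large $C_2$ this contradicts \eqref{eq:ball-lower}.

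The third inequality is the sum of the inequalities \eqref{eq:termwise}, so each of these loses at most $Cs|\Omega|$. By \eqref{eq:BG} and \eqref{eq:ball-lower},
\[
 s^{-N}|B_s(x_i)|\le|B_{1+3s}(x_i)|+Cs|\Omega|\le(1+CsL^N)|B_1(x_i)| .
\]
Since $sL^N\le a^N\le a$, this completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\varrho=1-a$. The balls $B_\varrho(x_i)$ are disjoint by Proposition~\ref{prop:count}. They lie in $\Omega$ because $f(x_i)\ge1-s^2\ge\varrho$.

\emph{(i) Uniform closeness.}
Lemma~\ref{lem:centers} gives $f\ge(1-d_X)_+-s^2$. For the reverse bound, suppose that $f(y)>a$, so that $B_a(y)\subset\Omega$. If $C_2$ is large, then \eqref{eq:ball-lower} and Lemma~\ref{lem:long} show that $B_a(y)$ meets $\Omega_*$. By Lemma~\ref{lem:centers}, $f(y)+d_X(y)\le1+3s+2a\le1+5a$. The case $f(y)\le a$ needs no argument. Hence
\begin{equation}\label{eq:uniform}
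 \bigl|f-(1-d_X)_+\bigr|\le5a\qquad\text{on }M .
\end{equation}

Let $y\in\partial B_\varrho(x_i)$. Then $y\in\overline\Omega$, and $d_X(y)=\varrho$ by the separation of the centers. So \eqref{eq:uniform} gives $\dist(y,\Sigma)=f(y)\le6a$.

Conversely, let $x\in\Sigma$. By \eqref{eq:density} and \eqref{eq:ball-lower},
\[
 |\Sigma\cap B_{2a}(x)|\ge c\,C_2^Ns|\Omega| .
\]
For large $C_2$ this exceeds $|\Sigma\setminus\Sigma_*|$, so $B_{2a}(x)$ meets $\Sigma_*$. Lemma~\ref{lem:centers} now gives $\varrho\le d_X(x)\le1+5a$. A minimizing geodesic from $x$ to a nearest center $x_i$ therefore meets $\partial B_\varrho(x_i)$ within distance $6a$ of $x$.

\emph{(ii) Volume and area.}
By \eqref{eq:BG}, $|B_\varrho(x_i)|\ge(1-Ca)|B_{1+3s}(x_i)|$. Hence \eqref{eq:count} gives
\[
 (1-Ca)|\Omega|\le\sum_i|B_\varrho(x_i)|\le|\Omega| .
\]
This is the volume estimate. The area estimate follows from it and \eqref{eq:almost-equality}.

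\emph{(iii) Conical volume growth.}
For $s\le t\le1$, inequalities \eqref{eq:BG} and \eqref{eq:count} give
\[
 (1-C\delta)|B_1(x_i)|\le t^{-N}|B_t(x_i)|\le(1+C\delta)s^{-N}|B_s(x_i)|\le(1+Ca)|B_1(x_i)| .
\]
In view of \eqref{eq:a}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
We may assume $L\ge1$. Since $\theta>0$, the pointed manifold $(M,R_j^{-2}g,o)$ is $\delta_j$-conical at scale $L$ for some $\delta_j\to0$. In this metric $\Sigma_j$ has mean curvature $n$. For large $j$, Theorem~\ref{thm:main} provides sets of centers $X_j$ with errors $\varepsilon_j\to0$. By \eqref{eq:ball-lower} and disjointness, the number of centers is at most $CL^N$.

Pass to a subsequence along which the manifolds converge to a tangent cone and the centers converge to points $y_1,\dots,y_k$. These points are at mutual distance at least $2$. Volumes of balls converge to their $\HH^N$ measure by \cite{Colding} and \cite[Theorem~5.9]{CC1997}. So parts~(ii) and~(iii) of Theorem~\ref{thm:main} give the volume and area statements.

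By part~(i) of the theorem, every limit of points of $\Sigma_j$ lies in $\bigcup_i\partial B_1(y_i)$. Conversely, let $z_j$ converge to a point of this union. Then $\dist(z_j,X_j)\to1$. By part~(i) and the inclusion of the balls in $\Omega_j$, the distances from $z_j$ to $\Omega_j$ and to its complement both tend to zero. Hence $\dist(z_j,\Sigma_j)\to0$. This proves~(i).

For~(ii), suppose that some $y_i$ is not the vertex. Then $y_i$ is a smooth point of the cone, so part~(i) forces $\HH^N(B_t(y_i))=\omega_Nt^N$ for $t\le1$. The smooth part of the cone has nonnegative Ricci curvature, because the curvature-dimension condition passes to the limit \cite{LottVillani,Sturm}. By the equality case of Bishop's inequality, the cone is flat near $y_i$. Its cross-section then has constant curvature one on an open set, contrary to the hypothesis.

Thus $k=1$ and $y_1$ is the vertex. By volume convergence, $\HH^N(B_1(y_1))=\theta\omega_N$. This gives the stated limit along the subsequence. The argument applies to every subsequence, so the whole sequence of isoperimetric ratios converges.
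\end{proof}

\end{document}
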